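\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand\thesubsection{\Alph{subsection}}

\title{Competition for Followers and Polarization on Social Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a platform whose users produce content, then choose whom to follow, and are rewarded for the size of their audience. We characterize the reward schedules that eliminate polarization in large societies. If tastes are balanced on average, any constant reward per follower leads almost all users to follow almost the same accounts and consume almost the same bundle. This holds in every equilibrium, at every linking cost, and however divided individual tastes are. If balance requires setting aside a share $\sigma$ of users, the same holds when only the audience in excess of $\sigma$ is rewarded. The condition is sharp: any schedule that is more generous to some partial audience leaves some such society polarized in every equilibrium. We also determine the number of contributors. With benefits $z^\alpha$ and a constant reward per follower, the law of the few holds if and only if $\alpha<1/2$.
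\end{abstract}

\newpage

People who post on social media want an audience. Followers bring advertising income, sponsorships and status, and producers respond to these rewards both on actual platforms \citep{srinivasan} and in the laboratory \citep{vanleeuwen}. A common concern is that the contest for followers divides the public, because each creator has a reason to find a like-minded group and cater to it.

\citet{allmis} argue that polarization needs neither this contest nor a biased algorithm. In their model, users with different tastes produce content for their own consumption and pay a cost to follow others, and these choices alone can separate them into camps. Because production and linking are simultaneous, nobody can win followers by producing more. The authors suggest that follower-based monetization would probably aggravate polarization and leave the structure of equilibria intact. They also conclude that effective policy has to act on the incentives to create content. This leaves two questions open. Does competition for followers polarize, and how should a platform reward audiences if it wants to prevent polarization?

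We answer both in their framework. We allow any number of kinds of content, and we let users see what has been produced before they choose whom to follow. A player followed by a share $p$ of the others receives $Br(p)$, where $B$ is the reward for reaching everybody and $r$ is the reward schedule. A constant reward per follower corresponds to $r(p)=p$. Benefits from content grow like a power below one, as in the example that Allmis and Merlino use to illustrate their results on polarization. The production stage is then an all-pay contest with multidimensional bids and an endogenous number of winners. We allow mixed and asymmetric equilibria and make no selection among them.

Our main result is that all these equilibria have the same outcome in a large society, provided partial audiences are not paid too well. Call tastes $\sigma$-balanced if, after setting aside a share $\sigma$ of users, the average remaining user values all kinds of content equally. Suppose that
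\[
r(p)\le \frac{\max\{p-\sigma,0\}}{1-\sigma}\qquad\text{for all }p.
\]
Then almost everybody follows almost every contributor, and polarization, measured relative to average consumption, converges to zero (Theorem~\ref{thm:main}). For example, a society made up of two equal and strongly opposed camps has $\sigma=0$, so an arbitrarily small reward per follower suffices. Every taste distribution with full support is $\sigma$-balanced for some $\sigma<1$. Conversely, if a schedule violates the inequality at even one point, some $\sigma$-balanced society remains polarized in all of its equilibria (Theorem~\ref{thm:sharp}). Whether monetization polarizes thus depends on the shape of the reward.

Competition also changes the network. The number of contributors grows without bound, and we find its exact asymptotics. With benefits $z^\alpha$ and a constant reward per follower, it is of order $\min\{n,n^{\alpha/(1-\alpha)}\}$ in a balanced population of size $n$. The law of the few of \citet{galeotti} therefore holds exactly when $\alpha<1/2$. In that range, the best reward per follower delivers a share $(1-\alpha)^{1/(1-\alpha)}$ of first-best surplus in every equilibrium.

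Our model belongs to the literature on public goods in networks \citep{bramoulle} with one-sided link formation \citep{bala,galeotti,kinateder}. The closest work on rewards for incoming links is \citet{vanleeuwen}, who show that they raise provision in a repeated game with one good, where the question of polarization does not arise. \citet{zhang} show that the law of the few fails when users value a variety of sources. Here sources are perfect substitutes, and it fails because of competition.

In the literature on media markets, competition for heterogeneous consumers typically produces segmentation \citep{mullainathan,perego}, although \citet{steiner} and \citet{beebe} already identified a pull toward mass audiences. Closest to our production stage is \citet{jagadeesan}. They study symmetric mixed equilibria of a contest with multidimensional content in which each user is assigned one producer, and characterize when an equilibrium with a single genre exists. In our model users choose how many accounts to follow, the reward schedule is the object of design, and the conclusions apply to all equilibria. Two familiar ideas enter our argument: entry dissipates rents in all-pay contests \citep{baye}, and bundling evens out valuations \citep{adams}.

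Among recent papers on social media, \citet{kanik} study popularity-seeking posts with fixed followers, and \citet{chen} derive the allocation of attention that maximizes a platform's revenue. In both, users do not choose their own sources.

Section~\ref{sec:model} sets up the game and Section~\ref{sec:eq} describes its equilibria. Section~\ref{sec:design} turns to the design of rewards and to welfare. Section~\ref{sec:disc} discusses the scope of the results, and Section~\ref{sec:concl} offers closing remarks. The appendix contains the proofs.

\section{Model}\label{sec:model}

There are $n$ players and $d\ge2$ goods, or kinds of content. Player $i$ has a taste vector $t_i$ in the simplex $\Delta=\{t\in\R^d_+:\sum_l t_l=1\}$. Her benefit from a bundle $z\in\R^d_+$ is
\[
u_i(z)=\sum_{l=1}^d t_{il}f(z_l).
\]
We write $|z|=\sum_l|z_l|$ and $\one=(1,\dots,1)$, and we use $\#$ for the size of a set.

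The game has two stages. First, players simultaneously produce bundles $x_i\in\R^d_+$. Second, having observed all bundles, each player $i$ chooses a set $N_i$ of other players to follow. She sponsors $\eta_i=\#N_i$ links and consumes $z_i=x_i+\sum_{j\in N_i}x_j$. Her audience $p_i$ is the share of the other $n-1$ players who follow her. Her payoff is
\begin{equation}\label{eq:payoff}
U_i=u_i(z_i)-c|x_i|-k\eta_i+Br(p_i),
\end{equation}
where $c,k,B>0$. The \emph{schedule} $r:[0,1]\to[0,1]$ is continuous and nondecreasing, with $r(0)=0$ and $r(1)=1$. The set of \emph{contributors} is $C=\{i:p_i>0\}$.

We call the case $r(p)=p$ and $B=b(n-1)$, with $b>0$ fixed, \emph{pay per follower}. With $d=2$, it gives exactly the payoff with status rents in \citet{allmis}, and only the timing differs. Neither ingredient matters alone. They show that status rents do not affect the equilibria of the simultaneous game. If instead $B=0$, a player's payoff does not depend on the links of others, so both timings have the same pure equilibrium outcomes.

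\begin{assumption}\label{ass:f}
The function $f$ is continuous on $[0,\infty)$ with $f(0)=0$, and twice continuously differentiable on $(0,\infty)$ with $f'>0>f''$. There are $\nu\in(0,1/2]$ and $\underline z>0$ such that
\[
\nu\le -\frac{zf''(z)}{f'(z)}\le1-\nu\qquad\text{for all }z\ge\underline z.
\]
\end{assumption}

We maintain this assumption throughout. It holds for $f(z)=z^\alpha$ with $\alpha\in(0,1)$. It ensures that the two functions
\[
a(z)=zf'(z)\qquad\text{and}\qquad h(z)=1/f'(z),
\]
extended to $z=0$ by continuity, are eventually increasing and unbounded. Note that $a(z)h(z)=z$.

An \emph{equilibrium} is a subgame perfect equilibrium in Borel, possibly mixed, strategies with finite expected payoffs. Between the stages, players observe a public lottery that they may use to break ties.\footnote{The lottery is used only to prove existence. All other results also cover equilibria that ignore it.}

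We measure polarization by
\[
\rho=\frac{\sum_{i}\sum_{j}\E|z_i-z_j|}{2n\sum_i\E|z_i|}\in[0,1],
\]
with $\rho=0$ if nothing is consumed. The numerator is the expectation of the index that Allmis and Merlino adopt from \citet{esteban}. We divide by consumption, as in the Gini coefficient, because rewards change the scale of production. All our statements about polarization refer to this scale-free index.

\begin{definition}\label{def:large}
A \textbf{large society} is a sequence of games with $n\to\infty$ and with $d,f,c,k,r$ fixed, such that:
\begin{enumerate}[(i)]
\item the empirical distribution of tastes converges weakly to a distribution $\mu$ that puts no mass on the boundary of $\Delta$;
\item $B\to\infty$ and $B=O(n)$.
\end{enumerate}
\end{definition}

Part (ii) covers pay per follower at any rate $b>0$. It also covers rewards that grow arbitrarily slowly with the population.

\begin{definition}\label{def:balance}
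Let $\sigma\in[0,1)$. Tastes are \textbf{$\sigma$-balanced} if $(1-\sigma)\mu_0\le\mu$ for some probability distribution $\mu_0$ with mean $\one/d$. They are \textbf{balanced} if this holds with $\sigma=0$.
\end{definition}

Balance restricts only the mean of $\mu$. With two goods, the smallest admissible $\sigma$ is found by setting aside the most extreme users on the heavier side until the mean weight on each good is $1/2$. For instance, if the weight on the first good has density $2t$ on $[0,1]$, one sets aside the users above $3/4$, and $\sigma=7/16$.

\section{Equilibrium characterization}\label{sec:eq}

A small change in a player's content can change her audience discontinuously. Nevertheless:

\begin{proposition}\label{prop:exist}
An equilibrium exists for every $n\ge2$, every profile of tastes, every $B>0$ and every schedule.
\end{proposition}

We do not solve for equilibrium strategies. Instead, we start from a bound on how many accounts a player is willing to follow. Each of them must add at least $k$ to her benefit, and their marginal contributions sum to roughly $\sum_lt_{il}a(z_{il})$.

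\begin{lemma}\label{lem:attention}
After any production profile, for any optimal set of links and any $\eps\in(0,1)$,
\[
\eta_i\le\frac d\eps+\frac1{(1-\eps)k}\sum_l t_{il}\,a\big((1-\eps)z_{il}\big).
\]
\end{lemma}

The limit outcome is described by two numbers. Let $Z$ be the largest number such that
\begin{equation}\label{eq:Z}
cdk\,h(Z)\le B\qquad\text{and}\qquad a(Z)\le kn,
\end{equation}
and let $M=a(Z)/k$. In a large society, both are eventually well defined and tend to infinity. Neither depends on tastes. Finally, define the \emph{threshold schedule}
\[
r_\sigma(p)=\frac{\max\{p-\sigma,0\}}{1-\sigma}.
\]

\begin{theorem}\label{thm:main}
Consider a large society with $\sigma$-balanced tastes and $r\le r_\sigma$. Along every sequence of equilibria:
\begin{enumerate}[(i)]
\item $\frac1n\sum_i\E|z_i/Z-\one|\to0$, and hence $\rho\to0$;
\item $\#C/M\to1$ in probability, and $\frac1n\sum_i\E|\eta_i/M-1|\to0$;
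\item expected total rewards are $(1+o(1))BM$.
\end{enumerate}
\end{theorem}

Thus there are about $M$ contributors, a typical user follows nearly all of them, and she consumes about $Z$ units of every good whatever her taste. The linking cost affects $Z$ and $M$, but not the limit of polarization.

To see the intuition, take $r(p)=p$ and balanced tastes. Suppose that total production $X$ is not random and that most players earn no rent. Nobody consumes more than $X$, so by Lemma~\ref{lem:attention} the average user sponsors at most about $\sum_la(X_l)/(dk)$ links. Producers do not spend much more than they earn. Ignoring small terms,
\[
c\sum_lX_l\le\frac{B}{dk}\sum_la(X_l).
\]
Now consider an entrant who offers slightly more than $kh(X_l)$ units of each good $l$. Her bundle is worth more than $k$ to every user, even one who already consumes all of $X$, so everybody follows her. This deviation is unprofitable only if
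\[
B\le ck\sum_lh(X_l).
\]
The two inequalities give $\sum_la(X_l)h(X_l)\le\frac1d\sum_la(X_l)\sum_lh(X_l)$. But $a$ and $h$ are both increasing, so Chebyshev's sum inequality gives the reverse. Hence every step is an equality: $X$ is balanced and users consume all of it. In economic terms, a divided audience does not generate enough revenue to finance the content needed to keep out a creator who appeals to everyone.

When tastes are not balanced, the threshold removes the reward that could be earned from the excess share $\sigma$, and the same accounting applies to the remaining users. The proof must also deal with randomization, with production for own consumption, and with the case in which all players earn rents.

Part (ii) tells us when the law of the few, $\#C/n\to0$, survives competition.

\begin{corollary}\label{cor:few}
Under the conditions of Theorem~\ref{thm:main}, let $f(z)=z^\alpha$ and $B=b(n-1)$. Then
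\[
M=\min\left\{n,\ \Big(\frac\alpha k\Big)^{\frac1{1-\alpha}}\Big(\frac{b(n-1)}{cd}\Big)^{\frac\alpha{1-\alpha}}\right\}.
\]
Hence $\#C/n$ converges in probability to $0$ if $\alpha<1/2$, to $\min\{1,b/(4cdk^2)\}$ if $\alpha=1/2$, and to $1$ if $\alpha>1/2$.
\end{corollary}

As long as entry dissipates rents, each contributor produces an amount of order $n$. With $M$ contributors, the marginal one is worth about $n^\alpha M^{\alpha-1}$ to a user. If $\alpha>1/2$, this exceeds the linking cost even when $M=n$.

\section{The Design of Rewards}\label{sec:design}

\subsection{Rewards and Polarization}

A platform can apply Theorem~\ref{thm:main} without observing anyone's taste or classifying any content. It needs only follower counts and an upper bound on $\sigma$.

\begin{corollary}\label{cor:all}
If $\mu$ has full support, there is $\sigma<1$ such that the schedule $r_\sigma$ gives $\rho\to0$ along every sequence of equilibria, for every $k>0$. If $B$ grows slowly enough, expected rewards per user also converge to zero.
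\end{corollary}

Other schedules can fail, because a creator may profit from serving only part of the population. The next result identifies this obstacle. Its condition $M=o(n)$ holds whenever $B$ grows slowly enough, and it holds under pay per follower when $f(z)=z^\alpha$ with $\alpha<1/2$.

\begin{proposition}\label{prop:niche}
Consider a large society in which $\mu$ has full support and $M=o(n)$. If
\begin{equation}\label{eq:niche}
r\big(\mu\{t:t\cdot q>1\}\big)>\frac{|q|}{d}\qquad\text{for some }q\in\R^d_+,
\end{equation}
then $\liminf\rho>0$ along every sequence of equilibria.
\end{proposition}

The proof shows that, under any schedule, polarization can vanish only at the common bundle $Z\one$. A creator who then offers $kh(Z)q$ attracts the users with $t\cdot q>1$ at a cost of $B|q|/d$, and \eqref{eq:niche} makes this profitable. With two goods and uniform tastes, for example, $r(p)=p$ eliminates polarization. The schedule $r(p)=p^{1/4}$ does not, as one sees by taking $q=(5/4,0)$.

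Combining the two results gives a complete description of the schedules that guarantee a common audience.

\begin{theorem}\label{thm:sharp}
Fix $f,c,k$, a schedule $r$ and $\sigma\in[0,1)$. Polarization vanishes along every sequence of equilibria of every large society with $\sigma$-balanced tastes if and only if $r\le r_\sigma$.

If this inequality fails, there are a number of goods $d$ and a $\sigma$-balanced $\mu$ with a positive density such that, whenever $M=o(n)$, $\liminf\rho>0$ along every sequence of equilibria.
\end{theorem}

For $\sigma=0$, the condition says that no audience earns more per follower than the full audience. Every convex schedule satisfies it and every strictly concave schedule violates it. The concern that competition for followers sustains polarization is therefore justified when the returns to an audience are diminishing, as they may be when the reward is status.

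\subsection{Pay per Follower with Unbalanced Tastes}

Pay per follower can leave a society polarized if one side is dominant. With two goods, \eqref{eq:niche} holds as soon as $\mu\{t_1>\tau\}>1/(2\tau)$ for some $\tau$. Still, what users miss is of second order in the imbalance of the mean taste. Let $Y=\sum_jx_j$ be all content produced, let $\bar t$ be the mean of $\mu$, and let $\chi^2=d\sum_l(\bar t_l-1/d)^2$.

\begin{proposition}\label{prop:skew}
Consider a large society with pay per follower and $f(z)=z^\alpha$, $\alpha<1/2$. For any $\mu$, along every sequence of equilibria,
\[
\liminf\frac{\sum_i\E\,u_i(z_i)}{\sum_i\E\,u_i(Y)}\ge\frac{1}{1+\chi^2/4}.
\]
\end{proposition}

With two goods and mean weights $0.6$ and $0.4$, users obtain more than $99\%$ of the benefit they would get from seeing everything on the platform, however dispersed their tastes are.

\subsection{Welfare}

We treat rewards as transfers, so surplus is $W=\sum_i[u_i(z_i)-c|x_i|-k\eta_i]$. Let $W^*$ be its maximum over all production profiles and networks.

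\begin{corollary}\label{cor:welfare}
Consider a large society with balanced tastes, pay per follower and $f(z)=z^\alpha$, $\alpha<1/2$. Along every sequence of equilibria,
\[
\frac{\E W}{W^*}\to\Big(\frac bk\Big)^{\frac\alpha{1-\alpha}}\Big(1-\frac{\alpha}{1-\alpha}\,\frac bk\Big).
\]
The limit is maximized at $b=(1-\alpha)k$, where it equals $(1-\alpha)^{1/(1-\alpha)}$.
\end{corollary}

Setting $b=k$ induces the first-best amount of content. The best reward is lower, because additional content arrives through additional contributors, and following them is costly. For $\alpha=0.15$, the value used by Allmis and Merlino, the best reward attains about $83\%$ of first-best surplus.

\section{Discussion}\label{sec:disc}

\noindent\textbf{Faster satiation.} Assumption~\ref{ass:f} makes the number of accounts that a user follows grow with the rewards. It excludes logarithmic and bounded benefits, which \citet{allmis} allow. In those cases the randomness of individual production need not average out, and our results do not cover them.

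\bigskip

\noindent\textbf{Preferences and visibility.} Like Allmis and Merlino, we assume that users have a common linking cost, that nobody is harmed by content from the other side, and that every account can be followed by everyone. The entry argument uses these features. Our results suggest that, when audiences are rewarded proportionally and tastes are roughly balanced, explanations of polarization should be sought in departures from them, such as hostility to opposing content or algorithms that limit a creator's reach.

\bigskip

\noindent\textbf{A fixed society.} Theorem~\ref{thm:sharp} characterizes the schedules that work for all $\sigma$-balanced societies, and its counterexample may use more than two goods. The proof shows that two goods suffice when $\sigma=0$ and $r(1/2)>1/2$, and hence for every strictly concave schedule. For a given $\mu$, we do not determine whether polarization vanishes when neither Theorem~\ref{thm:main} nor Proposition~\ref{prop:niche} applies.

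\section{Conclusions}\label{sec:concl}

When users produce only for themselves, polarization depends on the linking cost and on which equilibrium is played. When they compete for followers under a schedule below $r_\sigma$, it depends on neither in a large society: all equilibria lead to a common audience consuming a balanced bundle. No larger class of schedules offers this guarantee. A platform can therefore act on polarization through a rule that depends only on follower counts. The same analysis gives the number of contributors and shows that the law of the few requires marginal benefits to fall sufficiently fast. Whether a platform that maximizes profit, or competes with other platforms, would choose such a rule remains to be studied.

\appendix
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\renewcommand{\thelemma}{A-\arabic{lemma}}

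\section{Proofs}

By Assumption~\ref{ass:f}, the elasticities of $a$ and $h$ lie in $[\nu,1-\nu]$ above $\underline z$. Hence, for $z\ge\underline z$ and $s\ge1$,
\begin{equation}\label{eq:growth}
\frac{a(sz)}{a(z)},\ \frac{h(sz)}{h(z)}\in[s^\nu,s^{1-\nu}],\qquad f(z)\le f(\underline z)+\frac{a(z)}\nu .
\end{equation}
The last inequality follows from $f'\le a'/\nu$. In particular, $f(z)=o(z)$. Concavity and $f(0)=0$ give $a\le f$ and, for all bundles $z$ and $y$,
\begin{equation}\label{eq:sub}
0\le u_i(z+y)-u_i(z)\le f(|y|).
\end{equation}

A player's links do not affect her own audience. In the second stage she therefore maximizes $u_i(z_i)-k\eta_i$. Let $V_i(x)$ be the maximum. By \eqref{eq:sub},
\begin{equation}\label{eq:V}
0\le V_i(x)-V_i(0,x_{-i})\le f(|x_i|).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We use the theorem of \citet{simon}. If finitely many players have compact metric strategy spaces, and a payoff correspondence is bounded and upper hemicontinuous with nonempty compact convex values, then some Borel selection from it defines a game with a mixed Nash equilibrium. As in \citet{harris}, the public lottery provides the convexity.

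By \eqref{eq:V}, a bundle with $c|x_i|>f(|x_i|)+B$ is strictly worse than producing nothing, however ties are broken afterwards. Restrict production to the remaining bundles, which form a compact set. Let $\Phi(x)$ be the set of networks in which all links are chosen optimally after $x$. It is nonempty and finite, and $\Phi$ has a closed graph. Payoffs are continuous in $x$ for each network. Hence the payoff vectors generated by lotteries on $\Phi(x)$ form a correspondence that satisfies the hypotheses above.

Take the resulting selection and mixed equilibrium. By Filippov's measurable implicit function theorem, the selection is generated by a lottery on $\Phi(x)$ that is Borel in $x$. Implement it with the public lottery. After the excluded production profiles, play the first element of $\Phi(x)$ in a fixed order. This is an equilibrium.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:attention}]
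At most $d/\eps$ players $j\in N_i$ have $x_{jl}>\eps z_{il}$ for some $l$. For any other $j\in N_i$, deleting the link is unprofitable, so
\[
k\le\sum_lt_{il}[f(z_{il})-f(z_{il}-x_{jl})]\le\sum_{l:\,z_{il}>0}t_{il}\,x_{jl}\,f'\big((1-\eps)z_{il}\big).
\]
Sum over these $j$ and use $\sum_{j\in N_i}x_{jl}\le z_{il}$.
\end{proof}

\noindent\textbf{Preliminaries for large societies.} Fix a large society and a sequence of equilibria. It suffices to prove each limit along some further subsequence of an arbitrary subsequence, so we pass to subsequences freely and take $n$ large. Terms $o(\cdot)$ and $O(\cdot)$ are deterministic and uniform over players, and $o_P(\cdot)$ refers to convergence in probability.

\emph{Scales.} Let $w=kh(Z)$ and $D=2B/c$. Then $Z=Mw$ and $w\to\infty$. By \eqref{eq:Z}, $cdw\le B$ and $M\le n$, with at least one equality. Moreover,
\begin{equation}\label{eq:scales}
D=o(Z),\qquad B\exp(-\kappa Z/D)=o(w)\quad\text{for every fixed }\kappa>0.
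\end{equation}
Indeed, if $cdw=B$, then $Z/D=M/(2d)\to\infty$. If $M=n$, then $B=O(n)$ implies that $Z/D$ is at least a constant times $w$. By \eqref{eq:growth}, $w$ is at least a constant times $Z^\nu\ge n^\nu$.

Define $a_n(s)=a(sZ)/a(Z)$, $h_n(s)=h(sZ)/h(Z)$ and $f_n(s)=f(sZ)/a(Z)$. By \eqref{eq:growth}, all three are $O(1+s^{1-\nu})$ on $[0,\infty)$ and $O(s^\nu)+o(1)$ on $[0,1]$. By these bounds, \eqref{eq:growth} and the Arzel\`a--Ascoli theorem, we may assume that $a_n\to\bar a$ and $h_n\to\bar h$ locally uniformly on $[0,\infty)$. The limits are continuous and strictly increasing, vanish at $0$, equal $1$ at $1$, and satisfy $\bar a(s)\bar h(s)=s$. Since $f_n'=1/h_n$, also $f_n\to\bar f$ locally uniformly, where $\bar f(s)=\int_0^sdu/\bar h(u)$ is strictly concave.

For a vector $\zeta\in\R^d_+$, write
\[
A=\frac1d\sum_l\bar a(\zeta_l),\qquad H=\frac1d\sum_l\bar h(\zeta_l),\qquad G=\frac1d\sum_l\zeta_l .
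\]
Since $G-AH=\frac1{2d^2}\sum_{l,m}[\bar a(\zeta_l)-\bar a(\zeta_m)][\bar h(\zeta_l)-\bar h(\zeta_m)]$, we have Chebyshev's sum inequality:
\begin{equation}\label{eq:cheb}
AH\le G,\quad\text{with equality only if $\zeta$ is a multiple of $\one$}.
\end{equation}

\emph{Links.} Apply Lemma~\ref{lem:attention} with $\eps=M^{-1/2}$, and note that $a((1-\eps)z)\le a(z)+f(\underline z)$. This gives
\begin{equation}\label{eq:links}
\frac{\eta_i}M\le(1+o(1))\sum_lt_{il}\,a_n(z_{il}/Z)+o(1).
\end{equation}

\emph{Production.} Let $Q_j(y)$ be the expectation of $r(p_j)$ when $j$ produces $y$ and play otherwise follows the equilibrium. By \eqref{eq:V}, almost every equilibrium bundle $x_j$ satisfies
\begin{equation}\label{eq:br}
BQ_j(x_j)-c|x_j|+f(|x_j|)\ge BQ_j(y)-c|y|\qquad\text{for all }y .
\end{equation}
Taking $y=0$ gives
\begin{equation}\label{eq:ir}
c|x_j|-f(|x_j|)\le BQ_j(x_j).
\end{equation}
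Hence $|x_j|\le(1+o(1))B/c\le D$ and $f(|x_j|)=o(B)$ almost surely.

\emph{Small bundles.} Let $m(L)$ be the largest integer $m$ with $km\le f(mL)$. Choose $L\to\infty$ so slowly that $L=o(w)$ and $m(L)=o(M)$. Call a bundle \emph{small} if $|x_j|\le L$, and \emph{large} otherwise. Large bundles satisfy $f(|x_j|)=o(1)|x_j|$. Let $X$ be the sum of all large bundles and let $\xi=\E X$.

An optimal set of links contains at most $m(L)$ small bundles, since otherwise deleting all of them would be profitable by \eqref{eq:sub}. So, with $\delta=(m(L)+1)L=o(Z)$,
\begin{equation}\label{eq:cap}
z_i\le X+\delta\one
\end{equation}
after every production profile. If $i$ does not follow $j\ne i$, the bound holds with $X^{-j}$ in place of $X$, where $X^{-j}$ omits $j$'s bundle.

The first lemma shows that any player can attract the whole population. Let $T=Z+|\xi|$.

\begin{lemma}\label{lem:entry}
There is a sequence $\eps_n\to0$ such that the bundle $y^*$ with $y^*_l=kh(\xi_l+2\eps_nT)$ satisfies $B(1-Q_j(y^*))=o(w)$ for all $j$. Consequently, almost surely,
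\begin{align}
BQ_j(x_j)-c|x_j|+f(|x_j|)&\ge B-c|y^*|-o(w),\label{eq:rent}\\
|x_j|&\le(1+o(1))|y^*|+o(w).\label{eq:size}
\end{align}
\end{lemma}

\begin{proof}
First define $y^*$ with a fixed $\eps\in(0,1)$ in place of $\eps_n$. The variable $X^{-j}_l$ is a sum of independent variables in $[0,D]$. Its mean is at most $\xi_l\le T$ and its variance is at most $DT$. Bernstein's inequality gives
\[
\Pr\big(X^{-j}_l>\xi_l+\eps T\big)\le\exp\Big(-\frac{\eps^2T^2}{2(DT+D\eps T/3)}\Big)\le\exp\Big(-\frac{\eps^2Z}{4D}\Big).
\]
Suppose that none of these $d$ events occurs, that $j$ produces $y^*$, and that some $i\ne j$ does not follow $j$. We have $y_l^*\le kh(3T)=3kT/a(3T)=o(T)$. So \eqref{eq:cap} gives $z_{il}+y^*_l\le\xi_l+2\eps T$. By strict concavity, a link to $j$ raises $i$'s benefit by more than
\[
\sum_lt_{il}\,y^*_l\,f'(\xi_l+2\eps T)=k,
\]
which contradicts optimality. Hence $p_j=1$ outside those events, and $B(1-Q_j(y^*))=o(w)$ by \eqref{eq:scales}. This holds for every fixed $\eps$, so it also holds for a sequence $\eps_n$ that tends to zero slowly enough.

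Now \eqref{eq:rent} follows from \eqref{eq:br}. Since $Q_j\le1$, it implies \eqref{eq:size} for large bundles. Small bundles satisfy \eqref{eq:size} because $L=o(w)$.
\end{proof}

The second lemma collects the restrictions that equilibrium places on aggregates.

\begin{lemma}\label{lem:limit}
Suppose that $r(p)\le p$ for all $p$. Along a subsequence, $X/Z$ converges in $L^2$ to a constant vector $\zeta$, $|y^*|/(dw)\to H$, and the finite limits
\[
\beta=\lim\frac{cdw}B,\qquad\gamma=\lim\frac Mn,\qquad R=\lim\frac1M\sum_j\E\,r(p_j)
\]
exist. They satisfy $\max\{\beta,\gamma\}=1$ and
\[
\text{(a) }\beta G\le R,\qquad\text{(b) }\gamma R\le1,\qquad\text{(c) }1-\beta H\le\gamma(R-\beta G),\qquad\text{(d) }\gamma G\le H.
\]
\end{lemma}

\begin{proof}
We have $\sum_jp_j=\sum_i\eta_i/(n-1)$. So \eqref{eq:links}, \eqref{eq:cap} and Jensen's inequality give
\begin{equation}\label{eq:total}
\sum_j\E\,r(p_j)\le\sum_j\E\,p_j=M\cdot O\big((T/Z)^{1-\nu}\big).
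\end{equation}
Summing \eqref{eq:ir} and \eqref{eq:size} over large bundles and taking expectations gives
\begin{equation}\label{eq:two}
(c-o(1))|\xi|\le B\sum_j\E\,r(p_j),\qquad|\xi|\le n\big[(1+o(1))|y^*|+o(w)\big].
\end{equation}
If $cdw=B$, then $BM=cdZ$, and the first inequality gives $|\xi|/Z=O((T/Z)^{1-\nu})$. If $M=n$, the second gives the same bound, because $|y^*|\le dw\,h_n(3T/Z)$. Since $T/Z=1+|\xi|/Z$, it follows that $T=O(Z)$.

We may therefore assume that $\xi/Z\to\zeta$ and that $\beta$, $\gamma$ and $R$ exist. One inequality in \eqref{eq:Z} binds, so $\max\{\beta,\gamma\}=1$. As $\operatorname{Var}X_l\le D\xi_l=o(Z^2)$, we have $X/Z\to\zeta$ in $L^2$. The definition of $y^*$ gives $|y^*|/(dw)\to H$.

Dividing the inequalities in \eqref{eq:two} by $BM$ and by $ndw$, respectively, gives (a) and (d). Part (b) follows from $r\le1$. For (c), take expectations in \eqref{eq:rent}, average over $j$, divide by $B$, and use $\sum_j\E|x_j|\ge|\xi|$.
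\end{proof}

The third lemma represents the balanced part of the population by weights on players.

\begin{lemma}\label{lem:weights}
If $\mu$ has full support, it is $\sigma$-balanced for some $\sigma<1$. If $\mu$ is $\sigma$-balanced, there are weights $\pi_i\ge0$ with $\pi_i=O(1/n)$ and $\sum_i\pi_it_i\to\one/d$ such that, in every network,
\begin{equation}\label{eq:weights}
\sum_jr_\sigma(p_j)\le\sum_i\pi_i\eta_i+o(1)\sum_jp_j .
\end{equation}
\end{lemma}

\begin{proof}
If $\mu$ has full support, condition it on a small neighborhood of each vertex of $\Delta$. The vector $\one/d$ is a convex combination of the $d$ conditional means. The corresponding mixture $\mu_0$ has a bounded density with respect to $\mu$, which proves the first claim.

Now let $\mu$ be $\sigma$-balanced. The function $(1-\sigma)\,d\mu_0/d\mu$ takes values in $[0,1]$. Approximate it in $L^1(\mu)$ by continuous functions with values in $[0,1]$. Weak convergence and a diagonal argument then give numbers $\theta_i\in[0,1]$ with
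\[
\frac1n\sum_i\theta_it_i\to(1-\sigma)\frac{\one}d,\qquad\text{and hence}\qquad\frac1n\sum_i\theta_i\to1-\sigma .
\]
If $\sigma=0$, take $\theta_i=1$ for all $i$. Let $\pi_i=\theta_i/((1-\sigma)(n-1))$.

For $\sigma=0$, \eqref{eq:weights} is an identity with no error term. For $\sigma>0$, player $j$ has at most $\sum_{i:j\in N_i}\theta_i+\sum_i(1-\theta_i)$ followers, so $r_\sigma(p_j)\le\sum_{i:j\in N_i}\pi_i+o(1)$. Sum this over the players with $p_j>\sigma$, of whom there are at most $\sum_jp_j/\sigma$. All other players have $r_\sigma(p_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first determine total production (Steps 1 and 2). We then show that it comes from about $M$ players whom almost everybody follows (Step 3), and that few other players have any follower (Step 4). Since $r(p)\le r_\sigma(p)\le p$, Lemma~\ref{lem:limit} applies.

\medskip
\textbf{Step 1: $R\le A$.} Let $\hat z_{il}=\min\{z_{il}/Z,\zeta_l\}$. By \eqref{eq:cap}, $\max_i(z_{il}/Z-\hat z_{il})\to0$ in $L^2$. The local uniform convergence and the growth bound of $a_n$ then turn \eqref{eq:links} into
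\begin{equation}\label{eq:links2}
\frac{\eta_i}M\le\sum_lt_{il}\,\bar a(\hat z_{il})+e_n,
\end{equation}
where the random variable $e_n\ge0$ does not depend on $i$ and $\E e_n\to0$. Define
\[
\Lambda_n=\sum_i\pi_i\sum_lt_{il}\,\E\big[\bar a(\zeta_l)-\bar a(\hat z_{il})\big]\ge0 .
\]
By \eqref{eq:total}, $\sum_j\E p_j=O(M)$. Combining this with \eqref{eq:weights} and \eqref{eq:links2}, we obtain
\begin{equation}\label{eq:RA}
R\le A-\limsup\Lambda_n\le A.
\end{equation}

\medskip
\textbf{Step 2: $\zeta=\one$ and $R=1$.} There are two cases.

\emph{Case 1: $\beta H\ge1$.} Then $\beta>0$ and $\zeta\ne0$, so $A>0$. By \eqref{eq:cheb}, (a) and \eqref{eq:RA},
\[
A\le\beta HA\le\beta G\le R\le A .
\]
Hence $\beta H=1$, $R=A$ and $\zeta=s\one$ for some $s$. As $H\ge1$, we have $s\ge1$. If $\beta=1$, then $H=1$. If $\gamma=1$, then $A=R\le1$ by (b). Either way $s=1$, and so $R=1$.

\emph{Case 2: $\beta H<1$.} We have $G\ge AH\ge RH$, so (c) gives $1-\beta H\le\gamma R(1-\beta H)$. Hence $\gamma A\ge\gamma R\ge1$, which implies $H>0$. By \eqref{eq:cheb} and (d),
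\[
H\le\gamma AH\le\gamma G\le H .
\]
Hence $\gamma A=1$ and $\zeta=s\one$ with $s\ge1$. Then $H\ge1$, so $\beta<1$ and $\gamma=1$. Thus $A=1$, $s=1$ and $R=1$.

This proves part (iii). By \eqref{eq:RA}, it also shows that $\Lambda_n\to0$.

\medskip
\textbf{Step 3: a common audience.} Since $\mu$ puts no mass on the boundary, $\pi_i=O(1/n)$ and $\sum_i\pi_i\to1$, there is $\tau>0$ such that the players with $\min_lt_{il}\ge\tau$ have total weight at least $1/2$. One of them, $i^*$, satisfies $\sum_l\E[1-\bar a(\hat z_{i^*l})]\le2\Lambda_n/\tau$. Hence $z_{i^*}/Z\to\one$ in probability.

Let $J=N_{i^*}\cup\{i^*\}$ and $v_j=|x_j|/(dw)$. The previous sentence and \eqref{eq:links2} give
\[
\sum_{j\in J}v_j=M+o_P(M),\qquad\#J\le M+o_P(M).
\]
By \eqref{eq:size}, there is a sequence $\eps_n'\to0$ of positive numbers with $v_j\le1+\eps_n'$ for all $j$. So $\#J=M+o_P(M)$, and the nonnegative terms $1+\eps_n'-v_j$, $j\in J$, sum to $o_P(M)$. If $\kappa_n\to0$ slowly enough, all but $o_P(M)$ members of $J$ therefore belong to
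\[
K=\{j:v_j\ge1-\kappa_n\}.
\]
Members of $K$ have large bundles, so $(1-\kappa_n)dw\,\#K\le|X|$. Since $X/Z\to\one$ in $L^2$, it follows that
\begin{equation}\label{eq:K}
\E\,|\#K-M|=o(M),\qquad\E\Big|X-\sum_{j\in K}x_j\Big|=o(Z).
\end{equation}

If $j\in K$, then $|x_j|\ge|y^*|-o(w)$, and \eqref{eq:rent} gives $Q_j(x_j)\ge1-o(1)$. Membership in $K$ depends only on $x_j$, and $r(p)\le p$. Therefore
\begin{equation}\label{eq:aud}
\E\sum_{j\in K}(1-p_j)\le\E\sum_{j\in K}\big(1-Q_j(x_j)\big)=o(M).
\end{equation}
Counting the missing links by sender instead, $\frac1n\sum_i\E\,\#(K\setminus N_i)=o(M)$. Every bundle is $O(w)$, and
\[
\sum_{j\in K\cap N_i}x_j\le z_i\le X+\delta\one .
\]
With \eqref{eq:K}, this gives $\frac1n\sum_i\E|z_i-X|=o(Z)$, which proves part (i). Also, $\#K-\#(K\setminus N_i)\le\eta_i\le M(1+e_n)$, which proves the claim about $\eta_i$ in part (ii).

\medskip
\textbf{Step 4: the number of contributors.} By \eqref{eq:aud}, $\#(K\setminus C)=o_P(M)$. It remains to bound $\#(C\setminus K)$.

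By \eqref{eq:K}, the members of $K$ supply $Z+o_P(Z)$ of each good $l$. Those with $x_{jl}<w/2$ supply at most $Z/2+o_P(Z)$. So, with probability tending to one, for every $l$ the players with $x_{jl}\ge w/2$ together supply at least $Z/3$ of good $l$. Fix $\eps>0$ with $\eps<1/(6d)$ and $\eps^\nu/\nu<1/(3d)$. We claim that on this event nobody follows a player $j$ with $|x_j|\le\eps w$.

Suppose that $i$ does. Deleting the link is unprofitable, so there is a good $l$ with $t_{il}\lambda\ge k/d$, where $z=z_{il}$ and $\lambda=f(z)-f(z-x_{jl})$. If $z\ge Z/3$, then \eqref{eq:growth} gives $\lambda\le\eps wf'(Z/4)\le4\eps k<k/d$, which is impossible. So $z<Z/3$, and there is a player $j'\notin N_i\cup\{i\}$ with $x_{j'l}\ge w/2$. A link to $j'$ raises $i$'s benefit by at least $t_{il}g$, where $g=f(z+w/2)-f(z)$. We compare $g$ and $\lambda$ using concavity and \eqref{eq:growth}.
\begin{itemize}
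\item If $z\ge w$, then $g\ge\frac w2f'(3z/2)\ge\frac13wf'(z)$, while $\lambda\le\eps wf'(z/2)\le2\eps wf'(z)$.
\item If $z<w$, then $g\ge\frac w2f'(3w/2)\ge\frac13a(w)$, while $\lambda\le f(\eps w)\le f(\underline z)+\eps^\nu a(w)/\nu$.
\end{itemize}
In both cases $g>d\lambda$ for large $n$. So the link to $j'$ is worth more than $k$, a contradiction.

Thus, with probability tending to one, every member of $C\setminus K$ has a bundle of size above $\eps w>L$. By \eqref{eq:K}, there are $o_P(Z/w)=o_P(M)$ such players. Hence $\#C=M+o_P(M)$, which completes part (ii).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:few} and~\ref{cor:all}]
For Corollary~\ref{cor:few}, substitute $a(Z)=\alpha Z^\alpha$ and $h(Z)=Z^{1-\alpha}/\alpha$ into \eqref{eq:Z} and apply Theorem~\ref{thm:main}(ii). Corollary~\ref{cor:all} follows from Lemma~\ref{lem:weights} and Theorem~\ref{thm:main}(i) and (iii). Indeed, \eqref{eq:Z} bounds $M$ by a function of $B$, so $BM=o(n)$ if $B$ grows slowly enough.
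\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:niche}]
Suppose that $\rho\to0$ along a subsequence. We show that \eqref{eq:niche} fails for every $q$.

As $M=o(n)$, we have $B=cdw$ and $D=2dw$. By \eqref{eq:ir}, $|x_j|\le(1+o(1))dw$. Deleting all links is unprofitable, so $k\eta_i\le f(\eta_iD)$, that is, $\eta_i/M\le f_n(2d\eta_i/M)$. Hence $\eta_i=O(M)$ and $|z_i|=O(Z)$ almost surely.

\medskip
\textbf{Step 1: consumption is asymptotically deterministic.} Fix $\tau>0$ and a player $i$ with $\min_lt_{il}\ge\tau$. Take two independent plays of the equilibrium, and mark the second with primes. Form a profile $x''$ by choosing $x_j''$ from $x_j$ and $x_j'$ with an independent fair coin for each $j$. Then $x''$ has the same distribution as $x$.

After $x''$, player $i$ can follow the members of $N_i$ whose coin selected the first play and the members of $N_i'$ whose coin selected the second. Conditional on the two plays, she then sponsors $(\eta_i+\eta_i')/2$ links on average. Her consumption is $O(Z)$ and has mean $(z_i+z_i')/2$, and each coordinate has variance at most $D(|z_i|+|z_i'|)=o(Z^2)$. Therefore
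\[
\frac{\E V_i(x'')}{a(Z)}\ge\frac{\E V_i(x)}{a(Z)}+\sum_lt_{il}\,\E\left[\bar f\Big(\frac{z_{il}+z_{il}'}{2Z}\Big)-\frac{\bar f(z_{il}/Z)+\bar f(z_{il}'/Z)}2\right]-o(1).
\]
The two expected values of $V_i$ are equal. Strict concavity of $\bar f$ on a compact interval then forces $\E|z_i-z_i'|=o(Z)$, and hence $\E|z_i-\E z_i|=o(Z)$, uniformly over such $i$. Letting $\tau\to0$ gives $\frac1n\sum_i\E|z_i-\E z_i|=o(Z)$.

Since $\rho\to0$, we also have $\frac1{n^2}\sum_{i,j}|\E z_i-\E z_j|=o(Z)$. Let $\zeta$ be a subsequential limit of $\frac1{nZ}\sum_i\E z_i$. Then
\begin{equation}\label{eq:common}
\frac1n\sum_i\E|z_i/Z-\zeta|\to0 .
\end{equation}
In the rest of this proof, $A$, $H$ and $G$ refer to this $\zeta$.

\medskip
\textbf{Step 2: entry.} Because $\sum_j\E p_j=O(M)=o(n)$, there is a player $j$ with $\E p_j\to0$. By continuity, $\E\,r(p_j)\to0$. So \eqref{eq:br} gives $Q_j(y)\le|y|/(dw)+o(1)$ for all $y$.

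Fix $q\in\R^d_+$ and $\eps>0$, and let $y_l=wq_l\bar h(\zeta_l+3\eps)$. Compare equilibrium play with the deviation of $j$ to $y$, holding $x_{-j}$ fixed. Consider a player $i\ne j$ with $t_i\cdot q>1$ who, in equilibrium play, does not follow $j$ and consumes $z_i\le Z(\zeta+\eps\one)$. Her set $N_i$ is optimal among the sets that omit $j$, and it remains so after the deviation. Adding $j$ to it now raises her benefit by at least
\[
\sum_lt_{il}\,y_l\,f'\big(Z(\zeta_l+2\eps)\big)=k\sum_lt_{il}\,q_l\,\frac{\bar h(\zeta_l+3\eps)}{h_n(\zeta_l+2\eps)}\ge k\,t_i\cdot q>k .
\]
So all her optimal sets contain $j$ after the deviation. By \eqref{eq:common} and $\E p_j\to0$, this applies to all but $o_P(n)$ of the players with $t_i\cdot q>1$. The set $\{t:t\cdot q>1\}$ is open, and $r$ is continuous and nondecreasing. Letting $n\to\infty$ and then $\eps\to0$, we obtain
\begin{equation}\label{eq:noentry}
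r\big(\mu\{t:t\cdot q>1\}\big)\le\frac1d\sum_lq_l\,\bar h(\zeta_l)\qquad\text{for all }q\in\R^d_+ .
\end{equation}

\medskip
\textbf{Step 3: $\zeta=\one$.} Taking $q=s\one$ with $s\downarrow1$ in \eqref{eq:noentry} gives $H\ge1$, so $A>0$. Since every bundle has size at most $(1+o(1))dw$, we have $\eta_i/M\ge|z_i|/(dZ)-o(1)$. Combine this with \eqref{eq:links}, average with the weights of Lemma~\ref{lem:weights}, and use \eqref{eq:common}. The result is $G\le A$. Hence $A\le AH\le G\le A$. By \eqref{eq:cheb}, $\zeta$ is a multiple of $\one$, and $H=1$ gives $\zeta=\one$. Then \eqref{eq:noentry} contradicts \eqref{eq:niche}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Sufficiency is Theorem~\ref{thm:main}. For the converse, suppose that $r(p^*)>r_\sigma(p^*)$. Choose integers $1\le m<d$ and a number $s>1$ such that
\[
r_\sigma(p^*)<\frac md<\frac{sm}d<r(p^*).
\]
Let $q_l=s$ for $l\le m$ and $q_l=0$ otherwise. Let $\mu=(1-\sigma)\mu_0+\sigma\mu_1$, where $\mu_0$ and $\mu_1$ are Dirichlet distributions with parameters $(\eps,\dots,\eps)$ and $(1,\eps,\dots,\eps)$. Then $\mu$ has a positive density and is $\sigma$-balanced.

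As $\eps\to0$, $\mu_0$ converges to the uniform distribution on the vertices of $\Delta$, and $\mu_1$ converges to the point mass at the first vertex. Hence
\[
\mu\{t:t\cdot q>1\}\to\sigma+(1-\sigma)\frac md>p^* .
\]
For small $\eps$, therefore, $r(\mu\{t:t\cdot q>1\})\ge r(p^*)>|q|/d$, and Proposition~\ref{prop:niche} applies. If $\sigma=0$ and $r(1/2)>1/2$, one can take $p^*$ slightly below $1/2$, $m=1$ and $d=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skew}]
Here $M=o(n)$, so $\beta=1$ and $\gamma=0$ in Lemma~\ref{lem:limit}. Parts (a) and (c) give $G\le R$ and $H\ge1$. Since $Z/n\to\infty$, we can choose $L$ with $nL=o(Z)$. Then $Y/Z\to\zeta$ in $L^2$, and
\[
\frac1{nZ^\alpha}\sum_i\E\,u_i(Y)\to S:=\sum_l\bar t_l\zeta_l^\alpha>0 .
\]
By \eqref{eq:links} with $a_n(s)=s^\alpha$, we have $\liminf\frac1{nZ^\alpha}\sum_i\E\,u_i(z_i)\ge R\ge G\ge G/H$. It remains to show that $SH/G\le1+\chi^2/4$.

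Write $\langle\cdot\rangle$ for the average over goods, so that $G=\langle\zeta\rangle$ and $H=\langle\zeta^{1-\alpha}\rangle$. Define $s\ge0$ by $\langle\zeta^{2\alpha}\rangle=(1+s^2)\langle\zeta^\alpha\rangle^2$. The numbers $d\bar t_l$ have mean $1$ and variance $\chi^2$, so the Cauchy--Schwarz inequality gives $S\le(1+\chi s)\langle\zeta^\alpha\rangle$. Chebyshev's sum inequality, applied to $\zeta^\alpha$ and $\zeta^{1-2\alpha}$ with weights $\zeta^\alpha$, gives $\langle\zeta\rangle\langle\zeta^\alpha\rangle\ge\langle\zeta^{2\alpha}\rangle\langle\zeta^{1-\alpha}\rangle$. That is, $G/H\ge(1+s^2)\langle\zeta^\alpha\rangle$. Since $\chi s\le s^2+\chi^2/4$,
\[
\frac{SH}G\le\frac{1+\chi s}{1+s^2}\le1+\frac{\chi^2}4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:welfare}]
Surplus is at most $\max_Y\{\sum_iu_i(Y)-c|Y|\}$, and a star attains this bound up to $k(n-1)$. With balanced tastes, it follows that
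\[
W^*=(1+o(1))(1-\alpha)n(Z^*)^\alpha,\qquad\text{where }Z^*=\Big(\frac{\alpha n}{cd}\Big)^{\frac1{1-\alpha}}.
\]
Again choose $L$ with $nL=o(Z)$. By Theorem~\ref{thm:main} and Step 2 of its proof, the following hold up to factors $1+o(1)$. Expected benefits are $nZ^\alpha$. Expected linking costs are $knM=\alpha nZ^\alpha$. Expected production costs are $cdZ=BM$, which is asymptotic to $(\alpha b/k)nZ^\alpha$. By \eqref{eq:Z}, $Z/Z^*\to(b/k)^{1/(1-\alpha)}$. This gives the stated limit. Its derivative with respect to $b$ has the sign of $(1-\alpha)k-b$.
\end{proof}

\end{document}
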